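\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rad}{\operatorname{rad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Several peaks of the speed on a percolation cluster]{The speed of lazy biased random walk on a Bernoulli percolation cluster need not be unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

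\begin{abstract}
We study biased random walk on the infinite cluster of Bernoulli bond percolation on $\Z^d$, under the rule that an attempt to cross a closed edge leaves the walk where it is. The speed of such a walk is commonly expected to rise with the strength of the bias, to attain a single maximum and then to fall.

We show that this picture fails for the Euclidean norm of the velocity. Given $N$, if the retention parameter is small and the dimension is large, then there is an open set of directions of the bias for which the speed has at least $N$ peaks. Between two peaks the speed can drop by a factor arbitrarily close to $\sqrt2$. All edges are open independently and with the same probability.

The proof rests on an explicit formula for the velocity in high dimension, which holds for every retention parameter, with an error of order at most $d^{-1/2}$.

\smallskip
\noindent{\bf Subclass:} MSC 60K37 $\cdot$ MSC 82B43
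\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

An external field drives a particle through a percolation cluster, but it also presses the particle against obstacles. Barma and Dhar \cite{BD} predicted that the second effect eventually wins, so that the velocity vanishes in strong fields. For supercritical Bernoulli bond percolation on $\Z^d$, the existence of a ballistic and a sub-ballistic phase was proved by Berger, Gantert and Peres \cite{BGP} and by Sznitman \cite{Sz}. Fribergh and Hammond \cite{FH} showed that a single critical bias separates the two phases. Dhar and Stauffer \cite{DS} predicted a displacement of order $n/\log n$ at this bias, and L\"ubbers and Meiners \cite{LM} confirmed this in the one-dimensional model of Axelson-Fisk and H\"aggstr\"om \cite{AH}.

Much less is known about the shape of the speed curve inside the ballistic phase. Ben Arous, Fribergh and Sidoravicius \cite{BFS} conjectured that the speed on a supercritical percolation cluster is a unimodal function of the bias; see also \cite{BF,BGN,GMM}. Unimodality has been verified for random spanning trees of the ladder, where the speed is explicit \cite{GK}. The usual picture was known to break down in a specially constructed dependent percolation model \cite{DH}, and the speed can fail to be monotone among uniformly elliptic conductances \cite{BGN}. On dynamical percolation, the speed at large bias may increase or decrease \cite{AGSS}. Yang and Wang \cite{YW} decide between these alternatives for biases that are not parallel to an axis, both for the projected and for the Euclidean speed. For static Bernoulli percolation, Fribergh \cite{Fr} expanded the velocity to first order at $p=1$. We are not aware of an earlier example of a speed with two peaks on a Bernoulli percolation cluster in $\Z^d$.

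In this paper we give such examples, with any number of peaks. We use the lazy dynamics of \cite{AH,DS,LM}, known in physics as the blind ant, and by speed we mean the Euclidean norm of the velocity. Both choices matter. Our examples are high-dimensional, and they do not settle the unimodality problem for the walk without holding studied in \cite{BGP,Sz,FH}. Nor do they settle it for the component of the velocity along the bias, which is the quantity discussed in \cite{BGN}; see Remark \ref{rem:scope}.

\subsection{Model description}

Fix $p\in(0,1)$, and let every edge of $\Z^d$ be open with probability $p$, independently of the others. We write $\omega$ for the configuration and $\Cl$ for the set of vertices whose open cluster is infinite. The critical probability tends to $0$ as $d\to\infty$ \cite{Ke}, so $\{0\in\Cl\}$ has positive probability in all the situations considered below. The Euclidean norm is denoted by $|\cdot|$ and the $\ell^1$-norm by $|\cdot|_1$.

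An \emph{attempt law} is a strictly positive probability measure $\mu$ on $\{\pm e_1,\dots,\pm e_d\}$. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with law $\mu$ and independent of $\omega$. The walk is defined by $Y_0=0$ and
\[
Y_n=\begin{cases}Y_{n-1}+\xi_n&\text{if the edge }\{Y_{n-1},Y_{n-1}+\xi_n\}\text{ is open},\\ Y_{n-1}&\text{otherwise.}\end{cases}
\]
The joint law of $\omega$ and the attempts is $\Prob$. We write $P^x_\omega$ for the quenched law of the walk started at $x$, and $E^x_\omega$ for the corresponding expectation. A deterministic vector $v(\mu)$ is the \emph{velocity} of the walk if $Y_n/n\to v(\mu)$ $\Prob$-a.s.\ on $\{0\in\Cl\}$. Its \emph{speed} is then $|v(\mu)|$.

The standard bias of strength $\lambda>0$ in the direction of a unit vector $\ell\in\R^d$ corresponds to
\begin{equation}\label{eq:exp}
\mu_{\lambda\ell}(e)=\frac{\exp(\lambda\,\ell\cdot e)}{\sum_{e'}\exp(\lambda\,\ell\cdot e')}.
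\end{equation}
We abbreviate $v(\lambda\ell)=v(\mu_{\lambda\ell})$. A second parametrization is that of \cite{DS}, extended to general directions. For $B\in(0,1)$ and a probability vector $b=(b_1,\dots,b_k)$ with $k\le d$, it is given by
\begin{equation}\label{eq:lin}
\mu_{B,b}(e)=\frac{1-B}{2d}+B\sum_{i=1}^k b_i\1_{\{e=e_i\}}.
\end{equation}

\subsection{Main results}

We say that a function $f$ \emph{has $N$ peaks} if there are points $x_0<x_1<\dots<x_{2N}$ at which it is defined and positive, and such that
\[
f(x_{2i-1})>\max\{f(x_{2i-2}),f(x_{2i})\},\qquad i=1,\dots,N.
\]
A unimodal function does not have two peaks. When $f$ is a speed, the existence of the velocity at these points is part of the assertion.

\begin{theorem}\label{thm:peaks}
For every $N\ge2$ there is $p_0>0$ with the following property. If $p\in(0,p_0)$, then for all sufficiently large $d$ there is a nonempty open set of unit vectors $\ell\in\R^d$ for which $\lambda\mapsto|v(\lambda\ell)|$ has $N$ peaks.

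Moreover, there is a probability vector $b\in\R^N$, depending only on $N$ and $p$, such that $B\mapsto|v(\mu_{B,b})|$ has $N$ peaks for all sufficiently large $d$.
\end{theorem}

The failure of unimodality can be large.

\begin{theorem}\label{thm:valley}
For every $\varepsilon>0$ there is $p_0>0$ with the following property. If $p\in(0,p_0)$, then for all sufficiently large $d$ there are $0<\lambda_1<\lambda_2<\lambda_3$ and a nonempty open set of unit vectors $\ell$ such that
\[
0<|v(\lambda_2\ell)|<\big(2^{-1/2}+\varepsilon\big)\min\big\{|v(\lambda_1\ell)|,\,|v(\lambda_3\ell)|\big\}.
\]
\end{theorem}

Both theorems come from a regime in which a few strongly favoured directions compete on equal terms with all the other directions taken together. Let $k\in\N$ and $A\ge1$. We call $\mu$ \emph{$(k,A)$-admissible} if, for all $i\le k<j$,
\begin{equation}\label{eq:adm}
\mu(e_i)\ge\frac1A,\qquad \frac1{d^3}\le\mu(-e_i)\le\frac Ad,\qquad \frac1{Ad}\le\mu(\pm e_j)\le\frac Ad.
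\end{equation}
For such $\mu$ put
\[
\bar\mu=1-\sum_{i=1}^k\mu(e_i),\qquad t(\mu)=\frac{1}{p\bar\mu}\big(\mu(e_1),\dots,\mu(e_k)\big).
\]
Let $\eta_1,\dots,\eta_k$ be independent Bernoulli variables with parameter $p$. For $t\in(0,\infty)^k$ define
\begin{equation}\label{eq:u}
u(t)=\frac{\sum_{i=1}^k\E\big[\frac{\eta_it_i}{1+S}\big]\,e_i}{\big(p^{-1}+|t|_1\big)\,\E\big[\frac1{1+S}\big]},\qquad\text{where } S=\sum_{i=1}^k\eta_it_i .
\end{equation}
The coordinates of $u(t)$ are rational functions of $p$ and $t$ which do not depend on $d$.

\begin{theorem}\label{thm:velocity}
Let $p\in(0,1)$, $k\in\N$ and $A\ge1$. There are finite constants $C$ and $d_0$ such that, for every $d\ge d_0$ and every $(k,A)$-admissible $\mu$, the velocity exists and
\[
\big|v(\mu)-u(t(\mu))\big|\le Cd^{-1/2}.
\]
\end{theorem}

Formula \eqref{eq:u} explains the peaks. Suppose that $p$ is small and that $e_1$ is the most favoured direction. As the bias grows, the walk soon crosses nearly every open $e_1$-edge that it meets. From then on, additional attempts in direction $e_1$ only cost time, and the speed falls. Meanwhile the velocity acquires components in other favoured directions. These are orthogonal to $e_1$, so at first they affect the speed only to second order. Later they outweigh the loss of time, and the speed rises again.

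The paper is organized as follows. In Section \ref{sec:sojourns} we cut the trajectory into sojourns and state the main technical result, Proposition \ref{prop:main}. It says that the walk spends nearly all its time in surroundings that it has not examined before. The three theorems are derived from it in Section \ref{sec:proofs}, and it is proved in Section \ref{sec:estimate}. Appendix \ref{sec:app} contains the regeneration argument for the existence of the velocity.

\section{Clean and unclean sojourns}\label{sec:sojourns}

Here, in the proof of Theorem \ref{thm:velocity} and in Section \ref{sec:estimate}, we fix $p$, $k$ and $A$, and $\mu$ is $(k,A)$-admissible. The letters $c$ and $C$ denote positive finite constants that depend only on $p,k,A$ and may change from line to line. The dimension is always assumed to exceed such a constant. We call $e_1,\dots,e_k$ the \emph{forward} directions, their negatives the \emph{backward} directions, and the remaining ones \emph{lateral}. Note that $\bar\mu\ge1/A$ once $d\ge2k$.

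Let $\F_n=\sigma(\xi_1,Y_1,\dots,\xi_n,Y_n)$, and say that the edge $\{Y_{n-1},Y_{n-1}+\xi_n\}$ is \emph{tested} at time $n$. The walk learns the state of an edge only by testing it. Hence, for every stopping time $T$, the following holds on $\{T<\infty\}$ conditionally on $\F_T$.
\begin{equation}\label{eq:fresh}
\begin{gathered}
\text{The edges not tested by time $T$ are independently open with probability $p$,}\\
\text{and the later attempts are independent of them and i.i.d.\ with law $\mu$.}
\end{gathered}
\end{equation}

Let $s_0=0$ and let $s_1<s_2<\dots$ be the times at which the walk moves. They are a.s.\ finite unless the starting point is isolated. The $j$th \emph{sojourn} has position, duration and exit step
\[
X_j=Y_{s_j},\qquad\sigma_j=s_{j+1}-s_j,\qquad\Delta_j=X_{j+1}-X_j .
\]
Write $\omega(x,e)$ for the indicator that $\{x,x+e\}$ is open, and $Z(x)=\sum_e\mu(e)\omega(x,e)$. Given $\omega$, the chain $(X_j)$ steps from $x$ to $x+e$ with probability $\mu(e)\omega(x,e)/Z(x)$. Given $\omega$ and this chain, $\sigma_j$ is geometric with mean $1/Z(X_j)$.

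\begin{definition}
Let $j\ge1$ and $s_j<\infty$. The $j$th sojourn is \emph{clean} if $\Delta_{j-1}$ is not backward and $|X_j-X_i|_1\ge2$ for all $0\le i\le j-2$. Otherwise it is \emph{unclean}.
\end{definition}

Cleanliness of the $j$th sojourn is $\F_{s_j}$-measurable. Clean sojourns produce the vector $u=u(t(\mu))$. Since $p^{-1}+|t(\mu)|_1=1/(p\bar\mu)$, we may write
\begin{equation}\label{eq:u2}
u=\frac{\sum_{i\le k}\E[\mu(e_i)\eta_i/Z_*]\,e_i}{\E[1/Z_*]},\qquad\text{where } Z_*=p\bar\mu+\sum_{i\le k}\mu(e_i)\eta_i\in[p\bar\mu,1].
\end{equation}
In particular,
\begin{equation}\label{eq:ubounds}
|u|\le1\qquad\text{and}\qquad u\cdot e_1\ge p^2/A^2 .
\end{equation}

\begin{lemma}\label{lem:clean}
If the $j$th sojourn is clean, then $\big|\E[\Delta_j-\sigma_ju\mid\F_{s_j}]\big|\le Cd^{-1/2}$.
\end{lemma}

\begin{proof}
All expectations in this proof are conditional on $\F_{s_j}$. The vertex $x=X_j$ has not been visited before, and its only visited neighbour is $X_{j-1}$. So the only tested edge at $x$ is the open edge through which the walk has arrived. Seen from $x$, this edge does not point forward. By \eqref{eq:fresh} we may take $\eta_i=\omega(x,e_i)$ in \eqref{eq:u2}.

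Then $Z(x)-Z_*=R-p\bar\mu$, where $R$ is the sum of $\mu(e)\omega(x,e)$ over the directions that are not forward. Up to an error of at most $A/d$, the variable $R$ is a sum of at most $2d$ independent terms with values in $[0,A/d]$ and total mean $p\bar\mu$. Therefore $\E|R-p\bar\mu|\le Cd^{-1/2}$, and $R<p\bar\mu/2$ has probability at most $e^{-cd}$ by Hoeffding's inequality. The edge of arrival guarantees $R\ge d^{-3}$. It follows that
\[
\E\Big|\frac1{Z(x)}-\frac1{Z_*}\Big|\le Cd^{-1/2}+d^3e^{-cd}\le Cd^{-1/2}.
\]
Now $\E[\sigma_j]=\E[1/Z(x)]$ and $\E[\Delta_j]=\E[Z(x)^{-1}\sum_e\mu(e)\omega(x,e)e]$. In the last sum, the directions that are not forward contribute a vector whose coordinates have modulus at most $A/d$. Its norm is at most $Ad^{-1/2}$. Hence $\E[\Delta_j]$ and $\E[\sigma_j]$ are within $Cd^{-1/2}$ of the numerator and the denominator in \eqref{eq:u2}, respectively.
\end{proof}

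Let $U_n$ be the total duration of the unclean sojourns that begin by time $n$,
\[
U_n=\sum_{j\ge1}\sigma_j\1_{\{s_j\le n,\ \text{the $j$th sojourn is unclean}\}}.
\]

\begin{proposition}\label{prop:main}
We have $\liminf_{n\to\infty}U_n/n\le2d^{-1/2}$ $\Prob$-a.s.\ on $\{0\in\Cl\}$.
\end{proposition}

The difficulty is that the bias grows with $d$. A dead end of depth $r$ can hold the walk for a time of order $d^{\,r}$ or more, and for fixed $d$ the cluster contains dead ends of every depth. We first show how the proposition implies the theorems.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:velocity}}

Put $W_j=(\Delta_j-\sigma_ju)\1_{\{\text{the $j$th sojourn is clean}\}}$. At a vertex that is not isolated, $Z\ge d^{-3}$. So for fixed $d$ the second moments of the $W_j$ are bounded. The strong law for martingales and Lemma \ref{lem:clean} give
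\[
\limsup_{J\to\infty}\frac1J\Big|\sum_{1\le j<J}W_j\Big|\le Cd^{-1/2}\qquad\Prob\text{-a.s.}
\]
We now work on $\{0\in\Cl\}$. Let $J=J(n)=\min\{j:s_j>n\}$. Then $J\to\infty$ and $J\le n+1\le s_J$. Also $|\Delta_j-\sigma_ju|\le2\sigma_j$ for all $j$, by \eqref{eq:ubounds}. Hence
\[
|Y_{s_J}-s_Ju|=\Big|\sum_{0\le j<J}(\Delta_j-\sigma_ju)\Big|\le2\sigma_0+\Big|\sum_{1\le j<J}W_j\Big|+2U_n .
\]
Dividing by $s_J$ and using Proposition \ref{prop:main}, we obtain
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}|Y_n/n-u|\le Cd^{-1/2}\qquad\Prob\text{-a.s.\ on }\{0\in\Cl\}.
\end{equation}
For large $d$, \eqref{eq:ubounds} then yields $\limsup_n Y_n\cdot e_1/n\ge p^2/(2A^2)>\mu(-e_1)$ a.s.\ on $\{0\in\Cl\}$. By Proposition \ref{prop:lln} the velocity exists, and \eqref{eq:liminf} is the asserted bound.\qed

\subsection{Preliminaries on the limiting velocity}

We first show that increasing the bias corresponds to moving along a ray in the variable $t$. For $b\in(0,\infty)^k$ and $\tau>0$ define
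\[
a_d=\sum_{i=1}^k\log(2pd\,b_i)\,e_i,\qquad \ell_d=\frac{a_d}{|a_d|},\qquad\lambda_d(\tau)=|a_d|\Big(1+\frac{\log\tau}{\log d}\Big).
\]
The direction $\ell_d$ does not depend on $\tau$. For large $d$, the function $\lambda_d$ is strictly increasing, and it is positive at any fixed $\tau$. Let $O_d$ be the set of unit vectors $\ell$ with $|\ell-\ell_d|<(\log d)^{-2}$.

\begin{lemma}\label{lem:ray}
Fix $p\in(0,1)$, $b\in(0,\infty)^k$ and $\tau>0$. The following velocities exist for large $d$, and as $d\to\infty$:
\begin{enumerate}[(a)]
\item $\sup_{\ell\in O_d}|v(\lambda_d(\tau)\ell)-u(\tau b)|\to0$;
\item $|v(\mu_{B,b/|b|_1})-u(\tau b)|\to0$, where $B$ is given by $B/(1-B)=p\tau|b|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\lambda_d(\tau)=O(\log d)$. So, uniformly in $\ell\in O_d$ and in $i$, the $i$th coordinate of $\lambda_d(\tau)\ell$ is $\log(2pd\tau b_i)+o(1)$ if $i\le k$, and $o(1)$ if $i>k$. The numerator in \eqref{eq:exp} is therefore $(1+o(1))2pd\tau b_i$ for the forward direction $e_i$, of order $1/d$ for the backward directions, and $1+o(1)$ for the lateral ones. Thus the attempt law is $(k,A)$-admissible for large $d$, with $A$ independent of $d$ and $\ell$, and $t(\mu)\to\tau b$. Now use Theorem \ref{thm:velocity} and the continuity of $u$.

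(b) Admissibility is clear from \eqref{eq:lin}. Further, $\mu(e_i)\to Bb_i/|b|_1$ for $i\le k$ and $\bar\mu\to1-B$. Again $t(\mu)\to\tau b$.
\end{proof}

Next we let $p\to0$, with one direction favoured much more strongly than the others. Put $\varphi(x)=x/(1+x)$.

\begin{lemma}\label{lem:smallp}
Let $\beta\in(0,\infty)^n$, $k=n+1$ and $b=(p^{-1},\beta_1,\dots,\beta_n)$. For every $\tau>0$,
\[
\lim_{p\to0}p^{-2}|u(\tau b)|=f_\beta(\tau):=\frac1{1+\tau}\Big(1+\sum_{j=1}^n\varphi(\beta_j\tau)^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $t=\tau b$. Given $\eta_i=1$, we have $S=t_i$ with probability at least $1-kp$. Hence $\E[\eta_it_i/(1+S)]=p(\varphi(t_i)+O(p))$. In the same way, $\E[1/(1+S)]=1+O(p)$. Finally, $\varphi(t_1)\to1$ and $p(p^{-1}+|t|_1)\to1+\tau$. Insert these relations in \eqref{eq:u}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:peaks} and \ref{thm:valley}}

\begin{proof}[Proof of Theorem \ref{thm:peaks}]
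Let $n=N-1$, $\beta_1=9N$ and $\beta_{j+1}=\beta_j^7$. Write $f=f_\beta$ and $F(\tau)=1+\sum_i\varphi(\beta_i\tau)^2$. Then $1\le F\le N$ and
\[
2\,\frac{f'(\tau)}{f(\tau)}=\frac{F'(\tau)}{F(\tau)}-\frac2{1+\tau},\qquad F'(\tau)=\sum_{i=1}^n\frac{2\beta_i^2\tau}{(1+\beta_i\tau)^3}.
\]
At $\tau=\beta_j^{-1}$, the $j$th summand equals $\beta_j/4>2N$, so $f'(\tau)>0$. In general, the $i$th summand is at most $\min\{2\beta_i^2\tau,\,2/(\beta_i\tau^2)\}$. At $\tau=\beta_j^{-3}$ we use the first bound for $i\le j$ and the second for $i>j$. At $\tau=1$ we use the second bound. In both cases every summand is at most $2/\beta_1$. So $F'(\tau)<1\le2/(1+\tau)$, and $f'(\tau)<0$.

Denote the points
\[
\beta_n^{-3}<\beta_n^{-1}<\beta_{n-1}^{-3}<\beta_{n-1}^{-1}<\dots<\beta_1^{-3}<\beta_1^{-1}<1
\]
by $y_1<\dots<y_{2N-1}$. We have shown that $f'(y_i)$ is negative for odd $i$ and positive for even $i$. Set $\tau_1=y_1$ and $\tau_{2N}=1$. For $2\le i\le2N-1$, let $\tau_i$ be a minimizer of $f$ on $[y_{i-1},y_i]$ if $i$ is even, and a maximizer if $i$ is odd. By the signs of $f'$, these extrema are not attained at the endpoints. Thus $\tau_1<\dots<\tau_{2N}$ and
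\[
f(\tau_1)>f(\tau_2)<f(\tau_3)>\dots<f(\tau_{2N-1})>f(\tau_{2N}).
\]
By Lemma \ref{lem:smallp}, there is $p_0>0$ such that for $p<p_0$ the same strict inequalities hold for $\tau\mapsto|u(\tau b)|$. Fix such a $p$. By \eqref{eq:u}, this function is positive and tends to $0$ as $\tau\to0$. So we can choose $\tau_0\in(0,\tau_1)$ with $|u(\tau_0b)|<|u(\tau_1b)|$. Applying Lemma \ref{lem:ray} at the finitely many points $\tau_0,\dots,\tau_{2N}$ proves both assertions, with the open set $O_d$ and the probability vector $b/|b|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:valley}]
Take $\beta_1=\dots=\beta_n=n^{-1/2}$. As $n\to\infty$,
\[
f_\beta(\tau)\to g(\tau)=\frac{\sqrt{1+\tau^2}}{1+\tau}.
\]
We have $g(1)=2^{-1/2}$, while $g(\tau)\to1$ both as $\tau\to0$ and as $\tau\to\infty$. Choose $0<\tau_1<\tau_2=1<\tau_3$ with $g(\tau_2)<(2^{-1/2}+\varepsilon)\min\{g(\tau_1),g(\tau_3)\}$. This strict inequality passes to $f_\beta$ for some large $n$. By Lemma \ref{lem:smallp} it passes to $|u(\tau b)|$ for all small $p$. By Lemma \ref{lem:ray}(a) it passes to $|v(\lambda_d(\tau)\ell)|$ for all large $d$ and all $\ell\in O_d$.
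\end{proof}

\begin{remark}\label{rem:scope}
In Lemma \ref{lem:ray}(a), the component $v\cdot\ell$ converges to
\[
\frac1{\sqrt k}\cdot\frac{H(\tau)-1}{p^{-1}+\tau|b|_1},\qquad\text{where } H(\tau)=\E\Big[\Big(1+\tau\sum_i\eta_ib_i\Big)^{-1}\Big]^{-1}.
\]
As a harmonic mean of positive affine functions, $H$ is concave. The superlevel sets of this limit are therefore intervals, and it does not have two peaks. The additional peaks of the speed thus come from the rotation of the velocity. They also require the holding times: the mean exit step of a clean sojourn is asymptotically the numerator of \eqref{eq:u}, and all its coordinates are nondecreasing along rays.
\end{remark}

\section{Proof of the estimate for unclean sojourns}\label{sec:estimate}

The plan is to show that a defect of radius $r$ has probability at most $e^{-cdr}$ and delays the walk by at most $d^{Cr}$ on average. We write $B(x,r)=\{y\in\Z^d:|y-x|_1\le r\}$. This ball has at most $(3d)^r$ elements. An edge is \emph{inside} a set if both its endpoints belong to that set.

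\subsection{Bad vertices}

Call $x$ \emph{good} if, for every direction $e$, there are at least $p^3d/2$ indices $j>k$ with $e_j\ne\pm e$ for which the path
\[
x,\quad x+e_j,\quad x+e_j+e,\quad x+e
\]
is open. Otherwise call $x$ \emph{bad}. This property depends only on the edges inside $B(x,2)$. For fixed $e$ there are at least $d-k-1$ such paths, and they are edge-disjoint. Hoeffding's inequality and a union bound over $e$ give
\begin{equation}\label{eq:bad}
\Prob(x\text{ is bad})\le e^{-cd}.
\end{equation}

A \emph{bad chain} is a finite sequence of bad vertices in which consecutive terms have $\ell^1$-distance at most $2$. The \emph{bad cluster} of a bad vertex $x$ is the set of endpoints of bad chains starting at $x$. Put $\rad(x)=0$ if $x$ is good, and otherwise
\[
\rad(x)=1+\sup\{|y-x|_1: y\text{ in the bad cluster of }x\}.
\]

\begin{lemma}\label{lem:rad}
For $r\in\N$, the event $\{\rad(x)\ge r\}$ depends only on the edges inside $B(x,r+2)$, and its probability is at most $e^{-cdr}$.
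\end{lemma}

\begin{proof}
The event occurs if and only if some bad chain from $x$ reaches distance at least $r-1$ from $x$. Stopped at the first such vertex, the chain lies in $B(x,r)$. This proves the first claim.

Given such a chain, set $z_0=x$. As long as the endpoint of the chain is not in $B(z_i,4)$, let $z_{i+1}$ be the successor of the last term of the chain that lies in $B(z_i,4)$. This produces bad vertices $z_0,\dots,z_I$ with mutual distances at least $5$ and consecutive distances at most $6$. Since $r-1\le6I+4$, there are at least $s=\lceil r/6\rceil$ of them. The balls $B(z_i,2)$ are disjoint. By independence and \eqref{eq:bad}, the probability in question is at most $((3d)^6e^{-cd})^s$.
\end{proof}

Define
\[
m(x)=\min\big\{m\in\N_0:\ \rad(x+je_1)\le m+j/10\ \text{ for all }j\in\N_0\big\}.
\]
If $m(x)=0$, then $x$ is good. For $l\in\N$,
\begin{equation}\label{eq:witness}
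m(x)\ge l\quad\Longrightarrow\quad\rad(x+je_1)\ge l+\lfloor j/10\rfloor\ \text{ for some }j\in\N_0 .
\end{equation}
In particular, Lemma \ref{lem:rad} shows that all the $m(x)$ are a.s.\ finite.

\subsection{Escape routes and the Green function}

The walk is reversible with respect to
\[
\pi(x)=\prod_{i=1}^d\big(\mu(e_i)/\mu(-e_i)\big)^{x\cdot e_i},
\]
and an open edge $\{x,x+e\}$ has conductance $\pi(x)\mu(e)$. By \eqref{eq:adm},
\begin{equation}\label{eq:ratios}
\frac{\pi(x+e)}{\pi(x)}\ge\begin{cases}d/A^2&\text{if $e$ is forward},\\ A^{-2}&\text{if $e$ is lateral},\\ d^{-3}&\text{for every }e.\end{cases}
\end{equation}
Let $G(x,y)=\sum_{n\ge0}P^x_\omega(Y_n=y)$. We use the standard relations
\begin{equation}\label{eq:green}
\pi(x)G(x,y)=\pi(y)G(y,x),\qquad G(x,y)\le G(y,y),\qquad G(x,x)=\pi(x)\,\mathcal R(x\leftrightarrow\infty),
\end{equation}
where $\mathcal R$ denotes effective resistance; see \cite[Chapter 2]{LP}.

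The following geometric fact is well known. The proof is the cycle space argument found in \cite{Ti}.

\begin{lemma}\label{lem:cut}
Let $\Lambda\subset\Z^d$ be finite and connected. Let $\Pi$ be the set of edges between $\Lambda$ and the infinite component of $\Z^d\setminus\Lambda$. Any two edges of $\Pi$ are linked by a sequence in $\Pi$ in which consecutive edges belong to a common unit square.
\end{lemma}

\begin{proof}
Otherwise $\Pi$ splits into nonempty parts $\Pi_1$ and $\Pi_2$ such that no unit square has edges in both. Since $\Pi$ is the full edge boundary of the infinite component, every unit square has an even number of edges in $\Pi$, and hence in $\Pi_1$. Every cycle is a sum of unit squares modulo $2$, so every cycle has an even number of edges in $\Pi_1$. Now take one edge from each part. Join their inner endpoints within $\Lambda$ and their outer endpoints within the infinite component. The resulting cycle has exactly one edge in $\Pi_1$, a contradiction.
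\end{proof}

\begin{lemma}\label{lem:green}
If $x\in\Cl$, then $G(x,x)\le d^{\,5m(x)+19}$.
\end{lemma}

\begin{proof}
Let $m=m(x)$ and consider the cone
\[
\Gamma=\bigcup_{j\ge0}B(x+je_1,\,m+3+j/10).
\]
Let $\Lambda$ be the set of vertices joined to $x$ by an open path in $\Gamma$. We claim that $\Lambda$ is infinite.

Suppose not, and let $\Pi$ be as in Lemma \ref{lem:cut}. Consider an edge of $\Pi$ whose inner endpoint $z\in\Lambda$ satisfies $B(z,2)\subset\Gamma$. This edge is closed and $z$ is bad, since otherwise the outer endpoint would be joined to $z$ by an open path in $\Gamma$. The last vertex $z_0=x+je_1$ of $\Lambda$ on the ray $x+\N_0e_1$ is such an inner endpoint, so it is bad.

If $z$ lies in the bad cluster of $z_0$ and $|z'-z|_1\le2$, then
\[
B(z',2)\subset B(z_0,\rad(z_0)+3)\subset\Gamma .
\]
If in addition $z'$ is the inner endpoint of an edge of $\Pi$, then this edge is closed and $z'$ is bad, so that $z'$ lies in the same bad cluster. Two vertices of a unit square are at distance at most $2$. By Lemma \ref{lem:cut} and induction, all edges of $\Pi$ are closed. But every infinite self-avoiding path from $x$ uses an edge of $\Pi$. This contradicts $x\in\Cl$ and proves the claim.

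Hence $\Gamma$ contains an infinite self-avoiding open path from $x$. The resistance of this path bounds $\mathcal R(x\leftrightarrow\infty)$ from above. By \eqref{eq:ratios} and \eqref{eq:green},
\[
G(x,x)\le d^3\sum_{y\in\Gamma}\frac{\pi(x)}{\pi(y)}\le d^3\sum_{j\ge0}\Big(\frac{A^2}d\Big)^j(3d\cdot d^3)^{m+3+j/10}.
\]
The series is geometric with ratio $3^{1/10}A^2d^{-3/5}\le1/2$. So the right-hand side is at most $2d^3(3d^4)^{m+3}\le d^{\,5m+19}$.
\end{proof}

\subsection{The time lost near a single vertex}

We shall charge each unclean sojourn to a vertex visited earlier. The relevant functional of the trajectory is
\[
V=\sigma_1\1_{\{\Delta_0\text{ is backward}\}}+\sum_{j\ge2}\sigma_j\1_{\{|X_j-X_0|_1\le1\}}.
\]
For $y\in\Cl$ put $\psi(y)=E^y_\omega[V]$, and put $\psi(y)=0$ for $y\notin\Cl$. Let $K=\lceil(\log d)^2\rceil$.

\begin{lemma}\label{lem:psi}
\begin{enumerate}[(a)]
\item For all $y$, we have $\psi(y)\le d^{\,5m(y)+24}$.
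\item If $m(z)=0$ for all $z\in B(y,K)$, then $\psi(y)\le d^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $y\in\Cl$.

(a) The variable $V$ is at most the total time spent in $B(y,1)$. By \eqref{eq:ratios} and \eqref{eq:green}, $G(y,x)\le d^3G(y,y)$ for each of the at most $3d$ vertices $x$ in this ball. Apply Lemma \ref{lem:green}.

(b) All vertices of $B(y,K)$ are good, and $X_0,\dots,X_K$ lie in this ball. At a good vertex,
\[
Z\ge\frac{p^3d}2\cdot\frac1{Ad}=\frac{p^3}{2A}=:\kappa .
\]
So the mean duration of a sojourn there is at most $1/\kappa$, and any given backward or lateral exit step has probability at most $A/(\kappa d)$.

First consider the terms of $V$ with $j<K$. Suppose that none of $\Delta_0,\dots,\Delta_{K-1}$ is backward or opposite to an earlier lateral step. Then no two of these steps are opposite, so $|X_j-y|_1=j$ for $j\le K$, and all these terms vanish. The complementary event has probability at most $K(k+K)A/(\kappa d)$. Conditioning on the chain $(X_j)$, we see that the terms with $j<K$ contribute at most $CK^3/d$ to $\psi(y)$.

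Next consider the terms with $j\ge K$. If $x\in B(y,1)$ and $z\in B(y,K)$ lie in the cluster of $y$, then \eqref{eq:green} and Lemma \ref{lem:green} give
\[
G(z,x)\le\min\Big\{G(x,x),\,\frac{\pi(x)}{\pi(z)}G(z,z)\Big\}\le d^{22}\min\Big\{1,\frac{\pi(y)}{\pi(z)}\Big\}.
\]
By the strong Markov property at time $s_K$, these terms contribute at most
\begin{equation}\label{eq:late}
d^{24}\,E^y_\omega\big[\min\{1,\pi(y)/\pi(X_K)\}\big].
\end{equation}
Among $\Delta_0,\dots,\Delta_{K-1}$, let $N_+$ be the number of steps equal to $e_1$ and $N_-$ the number of backward steps. From a good vertex, the chain moves with probability at least $\kappa$ to a vertex whose $e_1$-edge is open. It then crosses that edge with probability at least $1/A$. Thus $N_+$ stochastically dominates a binomial variable with parameters $\lfloor K/2\rfloor$ and $\kappa/A$. Also, $N_-$ is dominated by a binomial variable with parameters $K$ and $kA/(\kappa d)$.

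Put $\gamma=\kappa/(4A)$. Outside an event of probability at most $2e^{-cK}$, we have $N_+\ge\gamma K$ and $N_-\le\gamma K/6$. In that case \eqref{eq:ratios} gives
\[
\frac{\pi(X_K)}{\pi(y)}\ge d^{\,N_+-3N_-}A^{-2K}\ge\big(d^{\gamma/2}A^{-2}\big)^K\ge e^K.
\]
So \eqref{eq:late} is at most $3d^{24}e^{-cK}$. By the choice of $K$, we have $CK^3/d+3d^{24}e^{-cK}\le d^{-1/2}$ for large $d$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

Let $H_y$ be the time of the first visit to $y$. On $\{H_y<\infty\}$, let $V_y$ be the functional $V$ evaluated on the trajectory $(Y_{H_y+n})_{n\ge0}$. We claim that on $\{0\in\Cl\}$,
\begin{equation}\label{eq:charge}
U_n\le\sum_y\1_{\{H_y\le n\}}V_y .
\end{equation}
Indeed, let the $j$th sojourn be unclean with $s_j\le n$. If $|X_j-X_i|_1\le1$ for some $i\le j-2$, take the least such $i$. Then $s_i$ is the time of the first visit to $X_i$, and $\sigma_j$ is a term of $V_{X_i}$. If there is no such $i$, then $\Delta_{j-1}$ is backward and $s_{j-1}$ is the time of the first visit to $X_{j-1}$. So $\sigma_j$ is the first term of $V_{X_{j-1}}$.

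Next we combine the two parts of Lemma \ref{lem:psi}. Let $l=\max_{z\in B(y,K)}m(z)$. If $l\ge1$, then \eqref{eq:witness} provides $a\in B(0,K)$ and $j\ge0$ with $\rad(y+a+je_1)\ge r$, where $r=l+\lfloor j/10\rfloor$. Here $r\ge m(y)$ and $j<10r$. Therefore, a.s.,
\begin{equation}\label{eq:psi}
\psi(y)\le d^{-1/2}+\sum_{r\ge1}\ \sum_{a\in B(0,K)}\ \sum_{0\le j<10r}d^{\,5r+24}\,\1_{\{\rad(y+a+je_1)\ge r\}}.
\end{equation}

It remains to see that the walk does not meet defects much more often than their probability suggests. Fix $s\in\N$ and an event $F$ that depends only on $\xi_1,\dots,\xi_s$ and on the edges inside $B(0,s)$. Fix $r,a,j$ as in \eqref{eq:psi}, and let $Q_y=\{\rad(y+a+je_1)\ge r\}$. By Lemma \ref{lem:rad}, $Q_y$ depends only on the edges inside $B(y,\varrho)$, where $\varrho=K+13r$.

Up to its first visit to $B(y,\varrho)$, the walk tests no edge inside this ball. Hence, if $|y|_1>\varrho+s$, the event $Q_y$ is independent of
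\[
F\cap\{\text{the walk visits $B(y,\varrho)$ by time }n\}.
\]
By time $n$, the walk visits $B(y,\varrho)$ for at most $(n+1)(3d)^{\varrho}$ centres $y$. There are at most $(3d)^{\varrho+s}$ centres with $|y|_1\le\varrho+s$. Consequently,
\begin{equation}\label{eq:decouple}
\sum_y\Prob\big(F\cap\{H_y\le n\}\cap Q_y\big)\le e^{-cdr}(3d)^{K+13r}\big((n+1)\Prob(F)+(3d)^s\big).
\end{equation}
Since $K\log d=o(d)$, we have
\[
\sum_{r\ge1}10r\,d^{\,5r+24}(3d)^{2K+13r}e^{-cdr}\le d^{-1/2}
\]
for all $d$ above a threshold that does not depend on $s$ or $F$.

Let $U_n'$ be the part of the sum in \eqref{eq:charge} with $|y|_1>s$. For these $y$ we have $H_y>s$, so given $\omega$ the event $F$ is decided before time $H_y$. The quenched strong Markov property at $H_y$, followed by \eqref{eq:psi} and \eqref{eq:decouple}, gives
\[
\E\big[\1_{F\cap\{0\in\Cl\}}U_n'\big]\le\sum_y\E\big[\1_{F\cap\{H_y\le n\}}\psi(y)\big]\le2d^{-1/2}(n+1)\Prob(F)+(3d)^s.
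\]
The finitely many omitted terms of \eqref{eq:charge} are a.s.\ finite on $\{0\in\Cl\}$, by Lemma \ref{lem:psi}(a). Fatou's lemma now shows that $\Xi=\1_{\{0\in\Cl\}}\liminf_nU_n/n$ satisfies
\[
\E[\Xi\,\1_F]\le2d^{-1/2}\,\Prob(F).
\]
In particular, $\Xi$ is integrable. As $s$ varies, the events $F$ form an algebra that generates $\sigma(\omega,\xi_1,\xi_2,\dots)$. By the monotone class theorem the inequality holds for all events. Hence $\Xi\le2d^{-1/2}$ a.s.\qed

\appendix

\section{Existence of the velocity}\label{sec:app}

We adapt the regeneration argument of Sznitman and Zerner \cite{SZ}; see \cite{Sz} for its use on percolation clusters. Let $L_n=Y_n\cdot e_1$.

\begin{proposition}\label{prop:lln}
Let $\mu$ be any attempt law and let $\Prob(0\in\Cl)>0$. Suppose that there is $\alpha>\mu(-e_1)$ such that $\limsup_nL_n/n\ge\alpha$ a.s.\ on $\{0\in\Cl\}$. Then the velocity exists.
\end{proposition}

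\begin{proof}
For $l\in\N_0$ let $T_l=\inf\{n:L_n=l\}$. Almost surely on $\{0\in\Cl\}$, all the $T_l$ are finite and $\liminf_lT_l/l\le1/\alpha$. On $\{T_l<\infty\}$ put
\[
D_l=\inf\{n\ge1:\ L_{T_l+n-1}=l,\ \xi_{T_l+n}=-e_1\}.
\]
No edge inside the half-space $\{x:x\cdot e_1\ge l\}$ has been tested by time $T_l$, and only such edges are tested strictly between $T_l$ and $T_l+D_l$. By \eqref{eq:fresh}, on $\{T_l<\infty\}$ the conditional law of
\begin{equation}\label{eq:piece}
\big(D_l,\ (Y_{T_l+n}-Y_{T_l})_{0\le n<D_l}\big)
\end{equation}
given $\F_{T_l}$ is the law of the same object for $l=0$.

We first show that $\theta=\Prob(D_0=\infty)$ is positive. Fix $s\in\N$ and let $q_s=\Prob(D_0\le s)$. Since $T_{l+s}\ge T_l+s$, the variables $\1_{\{T_l<\infty\}}(\1_{\{D_l\le s\}}-q_s)$ are bounded martingale differences along each residue class of $l$ modulo $s$. So a.s.\ on $\{0\in\Cl\}$, the number of $l\le M$ with $D_l\le s$ is $(q_s+o(1))M$. Each such $l$ accounts for a different attempt in direction $-e_1$ made by time $T_M+s$. The law of large numbers for the attempts gives $q_s\le\mu(-e_1)/\alpha$. Letting $s\to\infty$ yields $\theta>0$.

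Call $l$ a \emph{regeneration level} if $I_l=\{T_l<\infty,\,D_l=\infty\}$ occurs. In a finite cluster the walk is recurrent, so $I_l\subset\{0\in\Cl\}$ up to a null set. For $n\ge M$ we have $\Prob(\bigcup_{l\ge M}I_l\mid\F_{T_n})\ge\theta$ on $\{T_n<\infty\}$. By L\'evy's zero-one law, a.s.\ on $\{0\in\Cl\}$ there are infinitely many regeneration levels $\rho_1<\rho_2<\dots$.

On $I_l$, a level $l'<l$ is a regeneration level if and only if $T_{l'}+D_{l'}>T_l$. Thus $\{\rho_i=l\}$ is the intersection of $I_l$ with an event in $\F_{T_l}$. Decompose according to the value of $\rho_i$ and use the conditional law of \eqref{eq:piece}. This shows that, under $\Prob(\,\cdot\mid0\in\Cl)$, the increments of the trajectory after time $T_{\rho_i}$ are independent of the past and distributed as the trajectory under $\Prob(\,\cdot\mid D_0=\infty)$. The same argument applies with the attempts included in \eqref{eq:piece}. Hence the pairs
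\[
\big(T_{\rho_{i+1}}-T_{\rho_i},\ Y_{T_{\rho_{i+1}}}-Y_{T_{\rho_i}}\big),\qquad i\ge1,
\]
are i.i.d.\ under $\Prob(\,\cdot\mid0\in\Cl)$.

We have $\Prob(I_l)=\theta\,\Prob(T_l<\infty)\ge\theta\,\Prob(0\in\Cl)$ for every $l$. By the elementary renewal theorem, $\rho_2-\rho_1$ has finite mean. If $T_{\rho_2}-T_{\rho_1}$ had infinite mean, the strong law would give $\rho_{i+1}/T_{\rho_i}\to0$, and so $\limsup_nL_n/n\le0$. This contradicts the hypothesis, so the mean is finite. Since the steps of the walk are bounded, the strong law now gives, a.s.\ on $\{0\in\Cl\}$,
\[
\frac{Y_n}n\to\frac{\E[Y_{T_{\rho_2}}-Y_{T_{\rho_1}}\mid0\in\Cl]}{\E[T_{\rho_2}-T_{\rho_1}\mid0\in\Cl]}.\qedhere
\]
\end{proof}

\end{document}
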